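\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Spc}{\mathrm{Spin}^c}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\title{Basic classes, Dehn filling and Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a J{\o}rgensen--Thurston theorem for Einstein four-manifolds of
non-positive sectional curvature, closed or with toral cusps. It implies that the
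number of real zeros of the Seiberg--Witten series of a Dehn filling of such a
manifold is bounded in terms of the Euler characteristic. This obstruction depends
on the smooth structure and applies even in signature zero. In particular, there
are simply connected four-manifolds containing a hyperbolic link of tori which are
homeomorphic to infinitely many symplectic manifolds containing none.
\end{abstract}

\maketitle

\section{Introduction}

Whether a four-manifold carries an Einstein metric depends on its smooth
structure. Kotschick proved this within the range of the strict Hitchin--Thorpe
inequality in~\cite{K1}, and for spin manifolds in~\cite{K2}. The method, which
goes back to LeBrun, see~\cite{L}, is to show that some monopole class is too large
to be compatible with the Gauss--Bonnet formula. It works only in part of the
geography of four-manifolds, and the simply connected examples it is known to
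produce have signature far from zero. The examples in~\cite{K1,K2} are connected
sums, and it was suggested in~\cite{K2} that reducibility might itself be an
obstruction, with few exceptions. The recent constructions of Ozuch~\cite{O} and of
Li--Sun~\cite{LS} show that it is not.

There is a different reason to expect many smooth structures to be non-Einstein.
The Euler characteristic bounds the $L^2$ norm of the curvature of an Einstein
metric, and so one hopes that the Einstein manifolds with given Euler
characteristic fall into finitely many families. The model is the theorem of
J{\o}rgensen and Thurston~\cite{Th} that hyperbolic three-manifolds of bounded
volume are Dehn fillings of finitely many manifolds. Infinite families of fillings
do occur for Einstein four-manifolds, by the work of Anderson~\cite{An} and
Bamler~\cite{Ba}. To obtain an obstruction one therefore needs two things: a
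finiteness theorem, and a smooth invariant which stays bounded in each family,
although it is unbounded on homeomorphism types.

In Section~\ref{s:SW} we find such an invariant. The number of basic classes will
not do, because logarithmic transformations make it arbitrarily large. However, the
number of {\it real zeros} of the Seiberg--Witten series is bounded over all the
fillings of a fixed manifold (Theorem~\ref{t:zeros}). The proof combines the gluing
formulae of Morgan--Mrowka--Szab\'o~\cite{MMS} and Taubes~\cite{T2} with the rule
of signs. For earlier results showing that a fixed cut-and-paste operation cannot
generate all smooth structures, see Yasui~\cite{Y}.

In Section~\ref{s:finite} we prove the finiteness theorem for Einstein manifolds of
non-positive sectional curvature which are closed or have toral cusps. Apart from
quotients of $\Hy^2\times\Hy^2$, those of bounded Euler characteristic are obtained
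from finitely many compact manifolds by attaching disc bundles over circles, tori
and Klein bottles (Theorem~\ref{t:finite}). The closest earlier results are the
finiteness theorems of Wang~\cite{W} for locally symmetric spaces and of
Gromov~\cite{G} for strictly negative curvature, and the bounds on the Betti
numbers of analytic manifolds of non-positive curvature in~\cite{BGS}. We use the
displacement function technique of~\cite{BGS}. What the Einstein equation adds is
that a single totally geodesic product hypersurface determines the metric.

In Section~\ref{s:exotic} we combine the two results. Knot surgery with a connected
sum of sufficiently many figure eight knots turns out to produce manifolds which
are not Dehn fillings of any Einstein manifold of non-positive curvature
(Corollary~\ref{c:knots}). No inequality between the characteristic numbers is
assumed. In Theorem~\ref{t:pairs} we give such examples, of signature zero, which
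are homeomorphic to Dehn fillings of hyperbolic manifolds.

One would like to conclude that these knot surgery manifolds have no Einstein
metrics at all. We do not prove this. Section~\ref{s:closed} explains what is
missing.

\section{Basic classes and fillings}\label{s:SW}

All four-manifolds are smooth, connected and oriented, and $e$ and $\sigma$ denote
the Euler characteristic and the signature. Let $X$ be closed with $b_2^+(X)>1$,
and let $SW_X$ be its integer-valued Seiberg--Witten invariant. For
$h\in H^2(X,\R)$ we consider the function
$$
Z(X,h)(s)=\sum_{\fs}SW_X(\fs)\,\exp\big(s\,c_1(\fs)\cdot h\big)
$$
of a real variable $s$, the sum being over all $\Spc$-structures. Only finitely
many terms are non-zero, and the corresponding $c_1(\fs)$ are the basic classes.
The overall sign of $Z(X,h)$ depends on a homology orientation and will not matter.

\begin{defn}
A class $h\in H^2(X,\R)$ is {\it generic} if it is non-zero on every non-torsion
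element of $H_2(X,\Z)$.
\end{defn}

Almost all classes are generic. If $X$ is simply connected and has a basic class,
then $Z(X,h)\not\equiv 0$ for generic $h$, because the exponents are distinct.

\begin{lem}[Descartes, Laguerre]\label{l:signs}
A function $\sum_{i=1}^m a_i\exp(b_is)$ with $a_i,b_i\in\R$ either vanishes
identically, or has at most $m-1$ real zeros, counted with multiplicity.
\end{lem}
\begin{proof}
Divide by $\exp(b_1s)$, differentiate, and apply Rolle's theorem and induction.
\end{proof}

We need two gluing formulae along three-tori. Let $M$ be compact with
$\partial M=T^3$. For a primitive $\alpha\in H_1(\partial M,\Z)$, let $M(\alpha)$
be the result of attaching $T^2\times D^2$ so that $\alpha$ bounds a disc. A class
$h\in H^2(M,\partial M;\R)$ extends by zero to every $M(\alpha)$.

\begin{thm}[Morgan--Mrowka--Szab\'o~\cite{MMS}]\label{t:MMS}
Assume $b_2^+(M)>1$, and let $\alpha_1,\alpha_2,\alpha_3$ be a basis of
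$H_1(\partial M,\Z)$. If $\alpha=\sum p_i\alpha_i$ is primitive, then for all
$h\in H^2(M,\partial M;\R)$
$$
Z(M(\alpha),h)=\sum_{i=1}^3\pm p_i\,Z(M(\alpha_i),h) \ .
$$
\end{thm}

In~\cite{MMS} this relation is stated for the sums of the invariants over the
$\Spc$-structures with a given restriction to $M$. Our version follows because
$c_1(\fs)\cdot h$ depends only on that restriction.

Let $E$ be the complement of a tubular neighbourhood of a regular fibre in the
rational elliptic surface. It is simply connected, with $e(E)=12$ and
$\sigma(E)=-8$, and every orientation-preserving diffeomorphism of
$\partial E=T^3$ extends over $E$, see~\cite[Section~8.3]{GS}. Thus $M\cup E$ does
not depend on the gluing. As $H^3(E,\partial E)=H_1(E)=0$, every class in
$H^2(M,\R)$ extends to $M\cup E$.

\begin{thm}[Taubes~\cite{T2}]\label{t:Taubes}
Let $X=M(\alpha)$ and $\hat X=M\cup E$, and assume that both have $b_2^+>1$.
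Suppose that $h\in H^2(X,\R)$ is non-zero on the core torus $T=T^2\times\{0\}$, and
that $\hat h\in H^2(\hat X,\R)$ agrees with $h$ on $M$. Then
$$
Z(\hat X,\hat h)(s)=\pm2\sinh\big(s\,h(T)\big)\,Z(X,h)(s) \ .
$$
\end{thm}

Indeed, $h$ restricts non-trivially to $\partial M$, so the product formula
of~\cite{T2} applies to both $X$ and $\hat X$, with the same relative invariant for
$M$. The relative invariants of $T^2\times D^2$ and of $E$ are
$\pm(t-t^{-1})^{-1}$ and $\pm1$ respectively, where $t$ corresponds to the class
of $T$.

\begin{defn}
Let $A$ be a compact four-manifold. A {\it filling} of $A$ is a manifold obtained
by attaching, to some of the components of $\partial A$, disc bundles over circles,
tori or Klein bottles, using arbitrary diffeomorphisms of the boundaries.
\end{defn}

\begin{thm}\label{t:zeros}
For every compact four-manifold $A$ there is a constant $C(A)$ with the following
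property. If $X$ is a closed filling of $A$ with $b_1(X)=0$ and $b_2^+(X)>1$, and
if $h$ is generic, then $Z(X,h)$ either vanishes identically or has at most $C(A)$
real zeros, counted with multiplicity.
\end{thm}
\begin{proof}
A diffeomorphism between circle bundles over $T^2$ with non-zero Euler number is
isotopic to a bundle map~\cite{Wa}, and so extends over the disc bundles. Attaching
such disc bundles to $A$ therefore produces only finitely many manifolds. Replacing
$A$ by each of these, we may assume that
$$
X=A\cup R\cup V_1\cup\ldots\cup V_k \ ,
$$
where $R$ is a union of disc bundles over circles and Klein bottles, and
$V_j=T_j\times D^2$ for a torus $T_j$. Number the tori so that $h(T_j)\neq0$ exactly
for $j\leq l$. As $h$ is generic, $[T_j]=0$ in $H_2(X,\R)$ for $j>l$.

We replace $V_1,\ldots,V_l$ by copies of $E$, one at a time. Each step preserves the
condition $b_1=0$ and raises $e+\sigma$ by $4$, and so raises $b_2^+$ by $2$. Call
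the result $\hat X$. By Theorem~\ref{t:Taubes} it carries a class $\hat h$, agreeing
with $h$ on $M=X\setminus\operatorname{int}(V_1\cup\ldots\cup V_l)$, such that
\begin{equation}\label{eq:sinh}
Z(\hat X,\hat h)(s)=\pm Z(X,h)(s)\prod_{j=1}^l2\sinh\big(s\,h(T_j)\big) \ .
\end{equation}
In view of Lemma~\ref{l:signs}, it is enough to bound the number of distinct
exponents on the left-hand side.

Let $Q=\hat X\setminus\operatorname{int}(V_{l+1}\cup\ldots\cup V_k)$. We claim that
$b_2^+(Q)>1$. The tori $T_j$ with $j>l$ lie in the kernel of
$H_2(M,\R)\to H_2(X,\R)$, which is a quotient of $H_3(X,M;\R)=\R^{2l}$. Thus they
span an isotropic subspace of $H_2(\hat X,\R)$ of dimension at most $2l$. Its
orthogonal complement is the image of $H_2(Q,\R)$, and so
$$
b_2^+(Q)\geq b_2^+(\hat X)-2l=b_2^+(X)>1 \ .
$$

The class $\hat h$ vanishes on $V_j$ for $j>l$, and therefore comes from a class
$\tilde h\in H^2(Q,\partial Q;\R)$. Fix, once and for all, a basis for the first
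homology of every three-torus in $\partial A$. Applying Theorem~\ref{t:MMS} to
$V_{l+1},\ldots,V_k$ in turn, we write $Z(\hat X,\hat h)$ as a linear combination of
the $3^{k-l}$ functions $Z(Y,\tilde h)$, where $Y$ is obtained by filling each
component of $\partial Q$ along one of the three basis vectors. The assumption on
$b_2^+$ holds at each step, because all the manifolds involved contain $Q$.

Each such $Y$ has the form $A'\cup R$, where $A'$ belongs to a finite list
depending only on $A$: it is obtained from $A$ by attaching copies of $E$ and by
filling along basis vectors. Now
$$
H_2(Y,A';\R)=H_2(R,\partial R;\R)=H^2(R,\R)=0 \ ,
$$
so $H_2(A',\R)$ surjects onto $H_2(Y,\R)$. In particular it contains a class of
positive square. Such classes form an open cone, so we can choose connected
embedded surfaces $S_1,\ldots,S_r\subset A'$ of positive genus and positive
self-intersection which span $H_2(A',\R)$. This choice depends only on $A'$. By the
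adjunction inequality~\cite[Theorem~2.4.8]{GS}, every basic class $c$ of $Y$
satisfies
$$
\vert c\cdot S_i\vert\leq 2g(S_i)-2 \ .
$$
The integers $c\cdot S_i$ determine the image of $c$ in $H^2(Y,\R)$. Hence the
number of exponents in $Z(Y,\tilde h)$ is bounded in terms of $A'$. As $k$ is at
most the number of components of $\partial A$, this completes the proof.
\end{proof}

\begin{ex}
The logarithmic transforms of multiplicity $p$ of an elliptic $K3$ surface are all
fillings of the same manifold. Their series have the form $\sinh(pas)/\sinh(as)$,
see~\cite{GS}. They have $p$ basic classes, but no real zeros. Thus the factors
in~\eqref{eq:sinh} cannot be dispensed with.
\end{ex}

\section{Einstein manifolds of non-positive curvature}\label{s:finite}

An Einstein metric of non-positive sectional curvature which is not flat can be
scaled so that $\Ric=-3g$. Its sectional curvatures then lie in $[-3,0]$. We write
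$\Hy^2\times\Hy^2$ for the product of two planes of curvature $-3$.

\begin{defn}\label{d:cusps}
A {\it non-positively curved Einstein manifold with toral cusps} is a complete
Riemannian four-manifold $N$ of finite volume, with $\Ric=-3g$ and non-positive
sectional curvature, which consists of a compact {\it core} $\bar N$ and finitely
many disjoint cusps attached along $\partial\bar N$. Here a {\it cusp} is the image
of a closed horoball $B$ in the universal covering, such that $B$ is disjoint from
its other translates, and the quotient of $\partial B$ by the stabiliser of $B$ is a
three-torus. We allow the case of no cusps, in which $N=\bar N$ is closed.

A {\it Dehn filling} of $N$ is a closed manifold obtained by attaching a copy of
$T^2\times D^2$ to every component of $\partial\bar N$.
\end{defn}

If $N$ has constant curvature, the core tori of a Dehn filling form a {\it
hyperbolic link}. In general horospheres are only of class $C^2$. This is harmless,
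as $C^1$-diffeomorphic manifolds are diffeomorphic.

\begin{thm}\label{t:finite}
For every $e_0$ there is a finite set $\mathcal A(e_0)$ of compact four-manifolds
with the following property. Let $N$ be a non-positively curved Einstein manifold
with toral cusps and $e(\bar N)\leq e_0$. Then either $N$ is a closed quotient of
$\Hy^2\times\Hy^2$, or $\bar N$ is a filling of a member of $\mathcal A(e_0)$.
\end{thm}

Write $N=\Gamma\backslash H$, with $H$ the universal covering. The stabiliser of a
horoball covering a cusp is isomorphic to $\Z^3$, and the isometry group of
$\Hy^2\times\Hy^2$ has no such discrete subgroup. For the proof we may therefore
assume that {\it $H$ is not isometric to $\Hy^2\times\Hy^2$}.

We recall some standard facts from~\cite{BGS,BH}. The group $\Gamma$ is
torsion-free. For $\gamma\neq1$ the displacement function
$d_\gamma(x)=d(x,\gamma x)$ is convex. If it attains its infimum, then $\gamma$ is
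called hyperbolic, and translates along an axis; all its axes are parallel.
Otherwise $\gamma$ is parabolic. Non-zero powers of $\gamma$ are of the same type as
$\gamma$. Einstein metrics are real analytic~\cite{DK}, and so $d_\gamma$ is
analytic as well. Analyticity also implies that the union $P(\ell)$ of the lines
parallel to a geodesic line $\ell$ is a complete totally geodesic submanifold
without boundary, which splits off $\ell$ as an isometric factor. The possibilities
for these submanifolds in analytic four-manifolds were studied by
Schroeder~\cite{S}. In our situation there are very few.

\begin{lem}\label{l:parallel}
For every line $\ell\subset H$, the set $P(\ell)$ is either $\ell$ or a flat plane.
\end{lem}
\begin{proof}
We cannot have $P(\ell)=H$, because the Ricci curvature is negative. Suppose that
$P(\ell)=\R\times W$ is a hypersurface. Choose an orthonormal frame with $e_1$
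tangent to $\R$, with $e_2,e_3$ tangent to $W$, and with $e_4$ normal. The sectional
curvatures $K_{12}$ and $K_{13}$ vanish, so $K_{14}=-3$. In an Einstein
four-manifold complementary planes have the same curvature, so $K_{23}=-3$. Thus
$W$ has constant curvature $-3$.

In Fermi coordinates the metric is $dt^2+g_t$, with $g_0=du^2+g_W$ and $g_0'=0$. The
tangential part of the Einstein equation is
$$
g_t''=2\Ric(g_t)+6g_t+g_t'g_t^{-1}g_t'-\tfrac12\tr(g_t^{-1}g_t')\,g_t' \ .
$$
It determines all the $t$-derivatives of $g_t$ at $t=0$. The metrics
$\cosh^2(\sqrt3\,t)\,du^2+g_W$ solve the same equation with the same initial data.
By analyticity in $t$ they coincide with $g_t$. Hence $H=\Hy^2\times\Hy^2$,
contrary to our assumption.
\end{proof}

We now assign to every $\gamma\neq1$ a subset $F(\gamma)\subset H$. If $\gamma$ is
hyperbolic with axis $\ell$, we put $F(\gamma)=P(\ell)$. If $\gamma$ is parabolic,
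consider the restriction of $d_\gamma$ to the preimage of $\bar N$. It attains its
infimum, because $\Gamma$ acts properly and cocompactly there, and this minimum is
strictly larger than the infimum over $H$. Therefore the sufficiently small
non-empty sublevel sets of $d_\gamma$, being convex, all lie in one of the
horoballs covering the cusps. We take this horoball to be $F(\gamma)$.

In both cases $F(\delta\gamma\delta^{-1})=\delta F(\gamma)$. In particular, the
centraliser of $\gamma$ preserves $F(\gamma)$.

\begin{lem}\label{l:commute}
If a non-zero power of $\gamma\neq1$ commutes with a non-zero power of
$\delta\neq1$, then $F(\gamma)=F(\delta)$.
\end{lem}
\begin{proof}
Let $\gamma^k$ commute with $\delta^l$. If $\gamma$ is hyperbolic, then $\delta^l$
preserves $F(\gamma^k)=F(\gamma)$. This is a line or a flat plane, so it contains an
axis of $\delta^l$ and is a union of lines parallel to that axis. Thus $\delta$ is
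hyperbolic and $F(\gamma)\subset F(\delta)$. Equality follows by symmetry.

If $\alpha$ and $\beta$ are commuting parabolic elements, then every non-empty
closed sublevel set of $d_\alpha$ is convex and $\beta$-invariant. The nearest point
projection to it does not increase $d_\beta$, so it meets every non-empty sublevel
set of $d_\beta$. This shows $F(\alpha)=F(\beta)$. When $\gamma$ and $\delta$ are
both parabolic, we apply this to the pairs $(\gamma,\gamma^k)$,
$(\gamma^k,\delta^l)$ and $(\delta^l,\delta)$.
\end{proof}

By the Margulis lemma~\cite{BGS} there is a universal $\mu>0$ such that, for each
$x\in H$, the elements with $d_\gamma(x)<\mu$ generate a virtually nilpotent group.
If this group is non-trivial, it contains an element $z\neq1$ which is central in a
subgroup of finite index. By Lemma~\ref{l:commute}, all its non-trivial elements
then satisfy $F(\gamma)=F(z)$.

Fix a smooth function $f$ on $[0,\infty)$ with $f'<0$ on $[0,\mu)$ and $f=0$ on
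$[\mu,\infty)$. Let $\Sigma\subset\Gamma$ be the set of non-trivial elements which
are squares, and define
$$
\psi=\sum_{\gamma\in\Sigma}f\circ d_\gamma \ ,\qquad
\psi_F=\sum_{\gamma\in\Sigma,\ F(\gamma)=F}f\circ d_\gamma \ .
$$
The sums are locally finite, and $\psi$ descends to a smooth function on $N$. By the
previous paragraph, the open sets $U_F=\{\psi_F>0\}$ are pairwise disjoint. They are
permuted by $\Gamma$. Thus, if $\Gamma_F$ is the stabiliser of $F$, then
$\Gamma_F\backslash U_F$ embeds in $N$. Note also that for every $\gamma\neq1$
\begin{equation}\label{eq:inj}
\psi(x)\geq\psi_{F(\gamma)}(x)\geq\sum_{k\geq1}f\big(2k\,d_\gamma(x)\big) \ ,
\end{equation}
and that the right-hand side tends to infinity as $d_\gamma(x)\to0$.

\begin{prop}\label{p:thin}
If $c>0$ is a regular value of $\psi$, then $\{\psi\leq c\}\subset N$ is compact,
and $\bar N$ is diffeomorphic to a filling of it.
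\end{prop}
\begin{proof}
As $N$ has finite volume and non-positive curvature, its injectivity radius tends to
zero at infinity. Compactness therefore follows from~\eqref{eq:inj}. We have to
describe the non-empty sets $\{\psi_F\geq c\}$.

Suppose first that $F$ is a line or a plane. An isometry of $F$ without fixed points
is a translation or a glide reflection. Hence every $\gamma\in\Sigma$ with
$F(\gamma)=F$ acts on $F$ by a translation, and $d_\gamma$ takes its minimum at all
points of $F$. In particular $\psi_F$ is constant on $F$, and is maximal there. As
$c$ is a regular value, this constant is larger than $c$.

Let $\ell$ be a geodesic which is normal to $F$ at $p=\ell(0)$. The function
$d_\gamma\circ\ell$ is convex and analytic, with a minimum at $0$. If its derivative
vanished at some $t>0$, it would be constant. Then $\gamma\ell$ would be parallel to
$\ell$, so that $P(\ell)$ would contain $p$ and $\gamma p$, and hence the axis of
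$\gamma$ through $p$. By Lemma~\ref{l:parallel}, $P(\ell)$ would be a union of lines
parallel to this axis, and so be contained in $F$. This is absurd, as $\ell$ is
normal to $F$. Thus $d_\gamma\circ\ell$ has positive derivative for $t>0$, and tends
to infinity.

Only finitely many $\gamma$ satisfy $d_\gamma(p)<\mu$. It follows that
$\psi_F\circ\ell$ vanishes for large $t$, and has negative derivative at all $t>0$
where it is positive. Under the normal exponential map, $\{\psi_F\geq c\}$ is
therefore a $\Gamma_F$-invariant disc bundle over $F$. If $F$ is a line, then
$\Gamma_F\backslash F$ is a circle. If $F$ is a plane, note that $U_F$ contains the
$\eta$-neighbourhood of $F$ for some $\eta>0$. As the normal exponential map is
expanding, we find
$$
\pi\eta^2\operatorname{Area}(\Gamma_F\backslash F)\leq\Vol(N)<\infty \ .
$$
Hence $\Gamma_F\backslash F$ is a torus or a Klein bottle.

Now let $F=B$ be one of the horoballs, and let $\ell$ be a geodesic tending to its
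centre as $t\to+\infty$. If $F(\gamma)=B$, then $\gamma$ fixes the centre, so
$d_\gamma\circ\ell$ is non-increasing. If its derivative vanished somewhere, it would
be constant, by convexity and analyticity. Then $\gamma$ would preserve the flat
$P(\ell)$, and would not be parabolic. Thus $\psi_B\circ\ell$ vanishes for $t\ll0$,
and has positive derivative wherever it is positive.

Let $B_t\subset B$ be the concentric horoball at depth $t$. We claim that $\psi_B$
tends to infinity uniformly on $B_t$ as $t\to\infty$. For large $t$, every
$x\in B_t$ is moved by some $\gamma\neq1$ through a distance which is as small as we
like, and in particular is smaller than all displacements over $\bar N$. The convex
set $\{d_\gamma\leq d_\gamma(x)\}$ then lies in $B$, so that
$\gamma\in\Gamma_B\cong\Z^3$. If $\gamma$ were hyperbolic, $\Z^3$ would act properly
on the line or plane $F(\gamma)$, which is impossible. Thus $\gamma$ is parabolic
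with $F(\gamma)=B$, and the claim follows from~\eqref{eq:inj}.

Consequently $\{\psi_B=c\}$ meets every geodesic tending to the centre of $B$ exactly
once, and does so transversely. Remove from each cusp of $N$ the image of the
interior of $B_t$, for some large $t$. Flowing along these geodesics shows that the
remaining manifold is obtained by adding collars to $\bar N$, and is also obtained by
adding collars to the complement in $N$ of the images of the sets $\{\psi_B>c\}$. By
the first part of the proof, this complement is a filling of $\{\psi\leq c\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
The principal curvatures of the horospheres lie in $[0,\sqrt3]$, and the volumes of
the cross-sections of the cusps tend to zero. Hence the Gauss--Bonnet formula holds
without boundary terms, and gives
$$
e(\bar N)=\frac1{8\pi^2}\int_N\big(6+\vert W\vert^2\big)\,d\!\Vol
\geq\frac3{4\pi^2}\Vol(N) \ ,
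$$
where $W$ now denotes the Weyl tensor. So the volume is bounded in terms of $e_0$.

Consider any sequence $N_n$ of manifolds as in the theorem, not covered by
$\Hy^2\times\Hy^2$, with the corresponding functions $\psi_n$. By~\eqref{eq:inj},
the injectivity radius has a universal lower bound on $\{\psi_n\leq3\}$. This set is
therefore covered by a bounded number of unit balls with centres in it. The
curvature is bounded, and by the Einstein equation so are all its derivatives. We
pass to a subsequence and take smooth pointed limits at the centres of the balls,
keeping only one limit for centres which stay a bounded distance apart. This gives a
complete manifold $N_\infty$ with finitely many components, and embeddings
$\varphi_n$ of an exhausting sequence of open subsets of $N_\infty$ into $N_n$, under
which the metrics and orientations converge. Moreover, there is a compact set
$D\subset N_\infty$ with $\{\psi_n\leq3\}\subset\varphi_n(D)$ for all large $n$.

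On any compact subset of $N_\infty$, the number of non-zero terms in
$\psi_n\circ\varphi_n$ is uniformly bounded, by volume comparison in the universal
covering. The displacements occurring in these terms are bounded above by $\mu$ and
are bounded away from zero, so each term has uniformly bounded derivatives of all
orders. For a further subsequence, $\psi_n\circ\varphi_n$ therefore converges
smoothly on compact sets to a function $\psi_\infty$, and $\{\psi_\infty<3\}\subset D$.
Choose a regular value $c\in(1,2)$ of $\psi_\infty$. For large $n$ it is a regular
value of $\psi_n$, and $\{\psi_n\leq c\}$ is diffeomorphic to
$\{\psi_\infty\leq c\}$. By Proposition~\ref{p:thin}, infinitely many of the
$\bar N_n$ are thus fillings of one and the same compact manifold.

Finally, enumerate the diffeomorphism types of compact four-manifolds. If the theorem
were false, we could choose $N_n$ so that $\bar N_n$ is not a filling of any of the
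first $n$ of them. This contradicts what we have just proved.
\end{proof}

\begin{rem}
The Einstein equation is essential. The products of $S^1$ with closed hyperbolic
three-manifolds are analytic, have non-positive curvature, and have $e=0$. Their
first Betti numbers are unbounded, so they are not fillings of finitely many
manifolds.
\end{rem}

\section{The exotic smooth structures of Dehn fillings}\label{s:exotic}

We can now state the obstruction.

\begin{thm}\label{t:main}
For every $e_0$ there is a constant $C(e_0)$ with the following property. Let $X$ be
a closed four-manifold with $b_1(X)=0$, $b_2^+(X)>1$ and $e(X)\leq e_0$, which is not
a quotient of $\Hy^2\times\Hy^2$. If $X$ is a Dehn filling of a non-positively curved
Einstein manifold with toral cusps, then for every generic $h$ the function $Z(X,h)$
either vanishes identically or has at most $C(e_0)$ real zeros, counted with
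multiplicity.
\end{thm}
\begin{proof}
If $X$ is a Dehn filling of $N$, then $e(\bar N)=e(X)$. By Theorem~\ref{t:finite},
$\bar N$ is a filling of some $A\in\mathcal A(e_0)$, and hence so is $X$. We take for
$C(e_0)$ the largest of the constants $C(A)$ from Theorem~\ref{t:zeros}.
\end{proof}

To violate this bound we use knot surgery.

\begin{thm}[Fintushel--Stern~\cite{FS1,FS2}]\label{t:FS}
Let $X$ be closed and simply connected with $b_2^+(X)>1$, and let $T\subset X$ be a
torus of self-intersection zero with simply connected complement. For every knot
$K\subset S^3$, the manifold $X_K$ obtained by knot surgery along $T$ is homeomorphic
to $X$. Under the natural identification of their cohomology groups,
$$
Z(X_K,h)(s)=\pm Z(X,h)(s)\cdot\Delta_K\big(\exp(2s\,h(T))\big) \ ,
$$
where $\Delta_K$ is the symmetrised Alexander polynomial. If $X$ and $T$ are
symplectic and $K$ is fibred, then $X_K$ is symplectic.
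\end{thm}

\begin{cor}\label{c:knots}
Let $X$ and $T$ be as in Theorem~\ref{t:FS}, and assume that $X$ has a basic class.
Let $K_n$ be the connected sum of $n$ figure eight knots. If $2n>C(e(X))$, then
$X_{K_n}$ is not a Dehn filling of any non-positively curved Einstein manifold with
toral cusps. In particular, it contains no hyperbolic link of tori. These manifolds
represent infinitely many smooth structures on $X$.
\end{cor}
\begin{proof}
Choose a generic $h$, so that $Z(X,h)\not\equiv0$. As $X\setminus T$ is simply
connected, $T$ has a dual surface, and so $h(T)\neq0$. The polynomial
$$
\Delta_{K_n}(t)=(3-t-t^{-1})^n
$$
vanishes to order $n$ at each of the two positive numbers $(3\pm\sqrt5)/2$. Thus
$Z(X_{K_n},h)$ is not identically zero and has at least $2n$ real zeros, and
Theorem~\ref{t:main} applies. By Lemma~\ref{l:signs}, $X_{K_n}$ has more than $2n$
basic classes, which proves the last statement.
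\end{proof}

The threshold for $n$ depends only on the Euler characteristic, not on the smooth
structure of $X$ or on the torus. To see that the obstruction is not
homeomorphism-invariant, we compare with known hyperbolic links.

\begin{thm}\label{t:pairs}
For every sufficiently large odd $k$ there is a closed simply connected topological
four-manifold with $b_2^+=b_2^-=k$ which has
\begin{enumerate}
\item a smooth structure which is a Dehn filling of a hyperbolic manifold with toral
cusps, and
\item infinitely many smooth structures which support symplectic forms, and which are
not Dehn fillings of any non-positively curved Einstein manifold with toral cusps.
\end{enumerate}
\end{thm}
\begin{proof}
Ivan\v si\'c~\cite{I} constructed, for every $m\geq1$, a closed simply connected
four-manifold with Euler characteristic $2m$ which is a Dehn filling of a hyperbolic
manifold with toral cusps. Let $Y$ be this manifold for $m=k+1$. The signature of a
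cusped hyperbolic four-manifold is given by the $\eta$-invariants of the
cross-sections of its cusps~\cite{LR}, and these vanish for flat three-tori. By
Novikov additivity $\sigma(Y)=0$. According to Freedman~\cite{F}, $Y$ is therefore
homeomorphic to $k(S^2\times S^2)$ or to $k\C P^2\#k\overline{\C P^2}$.

For all sufficiently large odd $k$, each of these two topological manifolds underlies
a symplectic manifold $X$ containing a symplectic torus of self-intersection zero
with simply connected complement. This is due to J.~Park~\cite{P} in the spin case;
for the non-spin case see Akhmedov--Park~\cite{AP}. By Taubes~\cite{T1}, $X$ has a
basic class. The knots $K_n$ are fibred, so Corollary~\ref{c:knots} provides the
smooth structures in~(2).
\end{proof}

\section{Towards closed Einstein manifolds}\label{s:closed}

We expect that, for large $n$, the manifolds $X_{K_n}$ of Corollary~\ref{c:knots}
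admit no Einstein metric whatsoever. Theorem~\ref{t:zeros} involves no curvature
assumption. It shows that only finitely many of the $X_{K_n}$ are fillings of any
given compact manifold. The expectation would thus follow if the closed simply
connected Einstein manifolds with basic classes and with bounded Euler
characteristic were fillings of finitely many manifolds.

We do not know whether this is true. By Cheeger--Tian~\cite{CT}, the curvature of
such an Einstein metric is controlled away from a bounded number of points, and so
there is still a decomposition into a thick and a thin part. However, the
displacement functions are no longer convex, and Lemma~\ref{l:parallel} says nothing
about long necks which are only approximately modelled on $\Hy^2\times\Hy^2$. One
would have to bound the twisting along these necks, and to control the collapsed
regions near the points of curvature concentration. Neither problem is solved here.

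\end{document}
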